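# Edgeworth expansions in total variation and a local limit theorem for Kostlan–Shub–Smale systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $r\le m$ independent Kostlan–Shub–Smale polynomials of degree $d$ on $\mathbb{RP}^m$. The volume of their common zero set is known to be asymptotically normal as $d\to\infty$. For $r<m$ we prove convergence in total variation at rate $d^{-m/4}$, together with an Edgeworth expansion to every order. For $r=m$ we prove a local limit theorem, also to every order, for the number of real roots. The rate $d^{-m/4}$ is optimal when $r=m$, and for each fixed $r$ when $m$ is large.

## 1. Results

Fix $1\le r\le m$. Let $\mathcal H$ be the space of systems of $r$ real forms of degree $d$ in $m+1$ variables. Give it the $O(m+1)$-invariant norm $|f|$ for which the monomials $e_j(z)=\binom dj^{1/2}z^j$ are orthonormal in each component. The Kostlan–Shub–Smale (KSS) system $Y$ is the standard Gaussian vector of $\mathcal H$. Let $Z(f)\subset\mathbb{RP}^m$ be the zero set of $f$, and put
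$$X(f)=d^{(m-r)/2}\operatorname{vol}_{m-r}Z(f),\qquad X=X(Y),\qquad n=d^{m/2},$$
$$\sigma^2=\operatorname{Var}X,\qquad S=(X-\mathbb EX)/\sigma .$$
Working on the sphere doubles $X$ and leaves $S$ unchanged. If $r=m$, then $X$ is the number of real roots.

### Previous work

Letendre and Puchol [LP] proved that
$$\sigma^2/n\longrightarrow v_{m,r}\in(0,\infty).\tag{1}$$
Convergence of $S$ in law to a standard normal variable $\mathcal N$ is due to Dalmao [D] for $m=1$. Armentano, Azaïs, Dalmao and León proved it for $r=m$ in [A1] and for $r<m$ in [A2]. Ancona and Letendre [AL] found the asymptotics of all central moments for $m=1$. Ancona, Gass, Letendre and Stecconi [AGLS] found the asymptotics of each fixed cumulant in all dimensions, for a class of fields that includes Kostlan polynomials. These results give no rate of convergence for the law of $S$.

The closest quantitative results I know concern other models and the Kolmogorov distance $d_K$.

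- Wang, Lu and Liu [WLL] obtain the rate $\ell^{-1/2}\log\ell$ for real zeros of Weyl polynomials in an interval of length $\ell$.
- Cheng, Liu, Shao and Xu [CLSX] obtain the rate $(\text{volume})^{-1/2}$ for the volume, surface area and Euler characteristic of the unbounded excursion component of the Bargmann–Fock field.

Neither gives total variation bounds, local limit theorems or higher-order terms.

### New results

Let $\lambda_k=\kappa_k(S)$ be the cumulants of $S$, and let $\varphi$ be the standard normal density. Define the Edgeworth polynomials $P_j$ and densities $q_s$ by the formal identity
$$\exp\Big(\sum_{j\ge1}\frac{\lambda_{j+2}z^{j+2}}{(j+2)!}\,w^j\Big)=\sum_{j\ge0}P_j(z)w^j,\qquad q_s=\sum_{j=0}^sP_j\Big(-\frac{d}{dx}\Big)\varphi .$$
Thus $q_0=\varphi$ and $q_1(x)=\varphi(x)\big(1+\lambda_3(x^3-3x)/6\big)$.

Throughout, $d\ge d_0(m,r)$. The constants $c,C>0$ may change from line to line, and depend only on $m,r$ and any indicated subscripts.

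**Theorem 1.** If $r<m$, then for every integer $s\ge0$,
$$\sup_{A\text{ Borel}}\Big|\mathbb P(S\in A)-\int_Aq_s\Big|\le C_s\,d^{-(s+1)m/4}.$$
In particular $d_{TV}(S,\mathcal N)\le Cd^{-m/4}$.

**Theorem 2.** Let $r=m$. For integers $k\equiv d^m\pmod 2$, put $z_k=(k-\mathbb EX)/\sigma$. For every integer $s\geq 0$,
$$\sup_k\Big|\mathbb P(X=k)-\frac2\sigma q_s(z_k)\Big|\le C_sd^{-(s+2)m/4},\qquad 
\sum_k\Big|\mathbb P(X=k)-\frac2\sigma q_s(z_k)\Big|\le C_sd^{-(s+1)m/4}.$$
In particular $d_K(S,\mathcal N)\le Cd^{-m/4}$.

**Theorem 3.** Let $r\le m$ and $\gamma=r+2+m/2$. Then $|\kappa_k(X)|\le C^k(k!)^\gamma n$ for all $k\ge2$.

**Theorem 4.** For each $r$ there is $m_0(r)$ such that, if $m=r$ or $m\ge m_0(r)$, then $d_K(S,\mathcal N)\ge cd^{-m/4}$.

For all $r<m$, Theorem 1 with $s=1$ gives
$$d_K(S,\mathcal N)=\frac{|\lambda_3|}{6\sqrt{2\pi}}+O(n^{-1}),\qquad d_{TV}(S,\mathcal N)=\frac{(1+4e^{-3/2})|\lambda_3|}{6\sqrt{2\pi}}+O(n^{-1}).\tag{2}$$
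For the pairs $(m,r)$ not covered by Theorem 4, I do not decide whether $|\lambda_3|$ has exact order $n^{-1/2}$.

Theorem 3 and (1) give the Statulevičius condition $|\lambda_k|\le (k!)^\gamma(c\sqrt n)^{2-k}$. Its standard consequences [DJS, §§1.3 and 2] are, with $\beta=1/(4\gamma-2)$,
$$\frac{\mathbb P(\pm S\ge x)}{\mathbb P(\mathcal N\ge x)}=1+O\Big(\frac{1+x}{n^{\beta}}\Big)\quad(0\le x\le cn^\beta),\qquad 
\mathbb P(|S|\ge x)\le Ce^{-c\min\{x^2,\,(x\sqrt n)^{1/\gamma}\}}\quad(x\ge0).$$

**Sources of the methods.** Truncation of a white-noise representation is classical, and is used in [WLL]. Lemma 2 is a quantitative Bulinskaya lemma in the style of [NS]. Deriving cumulant bounds from clustering follows the approach of [ERS]. The use of a conditional Cramér condition comes from [GH], and regularisation by localised integration by parts is as in [BCP]. Differentiability of nodal volumes is studied in [PS].

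The main new step is Lemma 5, a variant of the Nazarov–Sodin barrier method. It creates a small sphere in the zero set while controlling all the rest of that set.

## 2. Local functionals

On $\mathbb{CP}^m$ use the distance $\rho(z,w)=\sqrt d\arccos|\langle z,w\rangle|$, computed with unit representatives. Let $B(x,L)\subset\mathbb{CP}^m$ denote closed balls. Then $X(f)$ is the volume of $Z(f)$ in the metric $\rho$. The $\rho$-volume $\mu$ on $\mathbb{RP}^m$ has total mass proportional to $n$, and gives mass at most $CL^m$ to a ball of radius $L$.

For $x\in\mathbb{RP}^m$, choose $O_x\in O(m+1)$ whose first column represents $x$, and set
$$\pi_x(u)=[O_x(1,u/\sqrt d)],\qquad f_x(u)=f(O_x(1,u/\sqrt d)).$$
In the real chart $\pi_x$, the metric converges in $C^\infty_{\rm loc}$ to the Euclidean metric. The coefficients of $Y_x$ are independent. In each component, the coefficient of $u^\alpha$ has variance $d!/((d-|\alpha|)!\,d^{|\alpha|}\alpha!)$. This is at most $1/\alpha!$ and tends to $1/\alpha!$.

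Choose a maximal $\frac14$-separated set $\{x_i\}\subset\mathbb{RP}^m$. It has at most $Cn$ points, and at most $CL^m$ points in any ball of radius $L\ge1$. Normalising radial bump functions gives a partition of unity $\chi_i$, supported in the balls $B(x_i,\frac12)$ and uniformly bounded in $C^3$. For a real polynomial map $g:\mathbb R^m\to\mathbb R^r$ put
$$F_i(g)=\int_{g^{-1}(0)}\chi_i\circ\pi_{x_i},$$
where the integral uses the metric of the chart. Then $X(f)=\sum_iX_i(f)$, with $X_i(f)=F_i(f_{x_i})$. Write $X_i=X_i(Y)$.

We use the norms
$$\|g\|=\sup_{u\in\mathbb C^m,\,|u|\le8}|g(u)|,\qquad |g|_3=\sum_{j=0}^3\ \sup_{u\in\mathbb R^m,\,|u|\le2}\|D^jg(u)\|\le C\|g\|.$$
Cauchy–Schwarz gives $|f(z)|\le|f||z|^d$, so $\|f_x\|\le C|f|$.

For an $r\times m$ matrix $A$, let $\varsigma(A)=\min_{|\xi|=1}|A^T\xi|$. Define
$$\mathfrak t(g)=\min_{u\in\mathbb R^m,\,|u|\le2}\big(|g(u)|+\varsigma(Dg(u))\big),\qquad \Lambda(g)=2+\|g\|+1/\mathfrak t(g),$$
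and put $\Lambda_i(f)=\Lambda(f_{x_i})$.

**Lemma 1.** Suppose $\Lambda(g)\le T$ and $|g'-g|_3\le1/(2T)$. Then $F_i$ is smooth near $g'$, and
$$|DF_i(g')[h]|\le T^C|h|_3,\qquad |D^2F_i(g')[h,h']|\le T^C|h|_3|h'|_3 .$$
Moreover $F_i(g)\le C\log^rT$. The constants do not depend on the degrees of the maps.

*Proof.* We have $|g'|_3\le CT$ and $\mathfrak t(g')\ge1/(2T)$. Let $u$ be a zero of $g'$ with $|u|\le1$. Any two zeros $v,v'$ within distance $cT^{-2}$ of $u$ satisfy
$$|Dg'(u)(v-v')|\le|v-v'|/(4T).$$
So these zeros form a uniformly Lipschitz graph over a subset of $\ker Dg'(u)$. By covering, the zero set in the unit ball has volume at most $T^C$.

Smoothness follows from the implicit function theorem. Under a perturbation $h$, the zero set moves with velocity $V=-Dg'^*(Dg'Dg'^*)^{-1}h$, where $*$ is the metric adjoint. The first variation formula is
$$DF_i(g')[h]=\int_{g'^{-1}(0)}\big(D\chi_i\,V+\chi_i\operatorname{tr}_{\ker Dg'}\nabla V\big).\tag{3}$$
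The integrand is linear in $(h,Dh)$. Its coefficients are polynomials in $Dg'$, $D^2g'$ and $\det(Dg'Dg'^*)^{-1}$, with uniformly smooth dependence on the point. On the zero set all these quantities are at most $T^C$. This proves the first bound. Differentiating (3) in the same way involves at most three derivatives of $g'$ and proves the second.

Let $g_k$ be the Taylor polynomial of $g$ of degree $k$. Cauchy's estimates give $|g-g_k|_3\le C2^{-k}T$. Take $k=\lceil C'\log T\rceil$ with $C'$ large. Then $g_k$ has only regular zeros in the ball of radius $2$, and $F_i(g)\le F_i(g_k)+1$. By Bézout's inequality, almost every affine $r$-plane meets these zeros in at most $k^r$ points. Crofton's formula gives $F_i(g_k)\le Ck^r$. ∎

**Lemma 2.** Let $g$ be a random polynomial map with $\mathbb E\|g\|\le K$. Suppose that $(g(u),Dg(u))$ has a density bounded by $K$ for each real $|u|\le2$. Then $\mathbb P(\Lambda(g)>T)\le C_KT^{-c}$.

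*Proof.* Suppose $\|g\|\le M$ and $\mathfrak t(g)\le\delta$, where $\delta\le1\le M$. Then for $u$ in a subset of $\{|u|\le2\}$ of volume at least $c\delta^m$, the pair $(g(u),Dg(u))$ lies in
$$\{(y,A):|y|\le CM\delta,\ \|A\|\le CM,\ \varsigma(A)\le CM\delta\}.$$
Some row of $A$ is within $\sqrt r\,\varsigma(A)$ of the span of the others. So this set has measure at most $CM^{r+rm}\delta^r\delta^{m-r+1}$. Fubini's theorem and Markov's inequality give
$$\mathbb P(\mathfrak t(g)\le\delta)\le K/M+CKM^{r+rm}\delta.$$
Take $M=\delta^{-1/(1+r+rm)}$. The tail of $\|g\|$ is controlled by Markov's inequality. ∎

## 3. Spatial independence and cumulants

Let $\omega$ be the uniform measure of total mass $\binom{d+m}m$ on the unit sphere of $\mathbb C^{m+1}$. The $e_j$ are orthonormal in $L^2(\omega)$. Let $W_1,W_2$ be independent $\mathbb R^r$-valued white noises of intensity $\omega$. Identify a Borel set $A\subset\mathbb{CP}^m$ with its preimage in the sphere, and put
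$$Y^A=\sum_j\Big(\int_A\operatorname{Re}e_j\,dW_1+\int_A\operatorname{Im}e_j\,dW_2\Big)e_j .$$
We realise $Y$ as $Y^{\mathbb{CP}^m}$. Let $\mathcal F_A$ be the $\sigma$-field of the noise on $A$. Disjoint sets give independent $\sigma$-fields.

Since $\sum_je_j(z)e_j(w)=(z\cdot w)^d$,
$$\mathbb E|Y^A(z)|^2=\frac r2\int_A\big(|z\cdot w|^{2d}+|z\cdot\bar w|^{2d}\big)\,d\omega(w).$$
Let $z=O_x(1,u/\sqrt d)$ with $u\in\mathbb C^m$, $|u|\le9$. Write $\rho=\rho(x,w)=\rho(x,\bar w)=\sqrt d\,\theta$. As $\cos\theta\le1-\theta^2/3$ on $[0,\pi/2]$,
$$|z\cdot w|\le\cos\theta+9d^{-1/2}\sin\theta\le\exp\big((C-\rho^2/4)/d\big).\tag{4}$$
Also $\omega(B(x,t))\le Ct^{2m}$. The mean value inequality for holomorphic functions now gives
$$\mathbb E\|Y^A_x\|^2\le Ce^{-L^2/4}\qquad\text{if }\rho(x,A)\ge L\ge0.\tag{5}$$

The affine terms of $Y_x$ alone give its 1-jet a covariance at least $cI$ on $\{|u|\le2\}$. So Lemmas 1 and 2 yield
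$$\mathbb P(\Lambda_i(Y)>T)\le CT^{-c},\qquad \|X_i\|_{L^p}\le Cp^r\quad(p\ge1).\tag{6}$$

**Lemma 3.** Let $X_i^L=\mathbb E[X_i\mid\mathcal F_{B(x_i,L)}]$. Then $\|X_i-X_i^L\|_{L^2}\le Ce^{-cL^2}$.

*Proof.* We may assume that $L$ is large. Obtain $Y'$ by resampling the noise outside $B(x_i,L)$. By Jensen's inequality it suffices to bound $\|X_i(Y)-X_i(Y')\|_{L^2}$.

Let $T=e^{c_1L^2}$ with $c_1$ small. By (5) and (6), outside an event of probability $Ce^{-cL^2}$ we have $\Lambda_i(Y)\le T$ and $\|(Y-Y')_{x_i}\|\le e^{-L^2/16}$. Lemma 1 then gives $|X_i(Y)-X_i(Y')|\le e^{-L^2/32}$. On the exceptional event, use Cauchy–Schwarz and the fourth moment bound in (6). ∎

**Proof of Theorem 3.** Expand $\kappa_k(X)=\sum\kappa(X_{i_1},\dots,X_{i_k})$. Given a tuple, join $a,b\in\{1,\dots,k\}$ when $\rho(x_{i_a},x_{i_b})\le2\ell$. Let $\ell$ be the least positive integer for which this graph is connected. Counting spanning trees shows that at most $nC^kk^k\ell^{mk}$ tuples have a given $\ell$.

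The moment–cumulant formula is a sum over partitions $\pi$, with coefficients of total size $\sum_\pi(|\pi|-1)!\le k^k$. Hölder's inequality therefore gives
$$|\kappa(\xi_1,\dots,\xi_k)|\le k^k\|\xi_1\|_{L^2}\prod_{a\ge2}\|\xi_a\|_{L^{2k}}.$$
If $\ell\ge2$, the variables $X_{i_a}^{\ell-1}$ split into two independent nonempty families, so their joint cumulant vanishes. Replace them by the $X_{i_a}$ one at a time. Lemma 3 and (6) give
$$|\kappa(X_{i_1},\dots,X_{i_k})|\le C^kk^{(r+1)k}e^{-c\ell^2}.$$
For $\ell=1$ this bound follows directly from (6). Finally, $\sum_\ell\ell^{mk}e^{-c\ell^2}\le C^kk^{mk/2}$ and $k^k\le e^kk!$. ∎

## 4. Creating a small sphere

Fix $x\in\mathbb{RP}^m$. Let $\mathcal P$ be the space of polynomial maps $\mathbb R^m\to\mathbb R^r$ of degree at most $2m$, with the maximum norm $|p|$ on coefficients. For $p\in\mathcal P$, let $\tilde p\in\mathcal H$ be the system with $\tilde p_x=p$. Let $\mathbf e\in\mathcal P$ be the constant map $(1,0,\dots,0)$. Then $\tilde{\mathbf e}$ is a unit vector of $\mathcal H$.

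In the coordinates $(z_0,z')$ defined by $O_x$, the monomial $u^\alpha$ corresponds to $z_0^{d-|\alpha|}(\sqrt d\,z')^\alpha$. On the complex ball of radius $8$ in the chart at $y$, we have $\sqrt d|z'|\le\rho(x,y)+8$, and (4) bounds $z_0$. Hence
$$\|\tilde p_y\|\le C|p|\,e^{-c\rho(x,y)^2}.\tag{7}$$

Write $Y=\tilde a+R$, where $a\in\mathcal P$ is the Taylor polynomial of $Y_x$ of degree $2m$. Then $a$ and $R$ are independent, and $\mathbb E\|R_y\|\le C$ for all $y$. Put $\rho_i=\rho(x,x_i)$. Call $i$ *far* if $\rho_i>4$, and *near* otherwise.

**Lemma 4.** For far $i$ and real $|u|\le2$, the 1-jet of $R_{x_i}$ at $u$ has covariance at least $cI$.

*Proof.* This covariance is that of the jet of $Y$ minus that of the jet of $\tilde a$. By (7), the claim holds when $\rho_i\ge L_0$, for a large constant $L_0$.

If $4<\rho_i<L_0$, then $\pi_{x_i}(u)=\pi_x(v)$ with $2\le|v|\le L_0+3$. Some coordinate $v_l$ is nonzero. Multiplying the $(2m+1)$-th power of that coordinate by affine functions realises every 1-jet at $v$. By compactness, the terms of $R_x$ of degrees $2m+1$ and $2m+2$ give its jet at $v$ a covariance at least $cI$.

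It remains to change charts. In any chart, $f_x(v)$ is $(1+|v|^2/d)^{d/2}$ times the value of $f$ on the unit sphere. On bounded sets, this factor and its inverse are uniformly bounded in $C^1$, and the metric is uniformly comparable to the Euclidean one. So the jets in the two charts are related by a uniformly bounded linear map with uniformly bounded inverse. ∎

**Lemma 5.** There are open cubes $Q_+,Q_-\subset\mathcal P$ and a constant $K$, depending only on $m$ and $r$, with the following property. On an event $G\in\sigma(R)$ of probability at least $\frac12$:

1. if $r=m$, then $X(\tilde p+R)=X(\tilde p'+R)+2$ for all $p\in Q_+$ and $p'\in Q_-$;
2. if $r<m$, then for all $p\in Q_+$ the functional $X$ is smooth near $\tilde p+R$, and $1\le -DX(\tilde p+R)[\tilde{\mathbf e}]\le K$.

*Proof.* Choose a constant $M\ge1$ with $\mathbb P(\|R_x\|>M)\le\frac14$, and set
$$p_0(u)=(M|u|^{2m},u_1,\dots,u_{r-1}).$$
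Split $X(\tilde p+R)=X_{\rm near}(p)+X_{\rm far}(p)$ according to the indices $i$.

*The far part.* Lemmas 2 and 4 and (7) give $\mathbb P(\Lambda_i(\tilde p_0+R)>T)\le CT^{-c}$, uniformly over far $i$. Also $\sum_{\rm far}\rho_i^{-m-1}\le C$. So there are constants $T_0,b$ such that, with probability at least $\frac34$,
$$\Lambda_i(\tilde p_0+R)\le T_0\rho_i^b\quad\text{for all far }i.$$
Let $G$ be the intersection of this event with $\{\|R_x\|\le M\}$. From now on we work on $G$.

The Gaussian decay in (7) beats this polynomial growth. So there is a constant $\varepsilon_0>0$ such that Lemma 1 applies at all far $i$ simultaneously when $|p-p_0|<\varepsilon_0$. On this set $X_{\rm far}$ is smooth, with Lipschitz constant at most
$$\sum_{\rm far}C(T_0\rho_i^b)^Ce^{-c\rho_i^2}\le K_0$$
for a constant $K_0$. Decrease $\varepsilon_0$ so that $2K_0\varepsilon_0<1$.

*The near part.* For small $\tau>0$, let $Q_\pm$ be the cube with centre $p_0\mp M\tau^{2m}\mathbf e$ and half-side $\tau^{2m+1}$. Both cubes lie in $\{|p-p_0|<\varepsilon_0\}$. The Schwarz lemma gives $|R_x(u)|\le M(|u|/8)^{2m+1}$ for complex $|u|\le 8$. Hence, for $p\in Q_\pm$ and real $|u|\le6$, the first component of $p+R_x$ is at least
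$$\tfrac12M|u|^{2m}\mp M\tau^{2m}-C\tau^{2m+1}.$$
For $p\in Q_-$ there are therefore no zeros in $\{|u|\le6\}$. For $p\in Q_+$, all such zeros lie in $\{|u|\le2\tau\}$.

The function $\sum_{\rm near}\chi_i$ equals $1$ within distance $3$ of $x$, and vanishes outside $\pi_x(\{|u|\le6\})$. Thus $X_{\rm near}=0$ on $Q_-$. On $Q_+$, it is the volume of the zero set in $\{|u|\le2\tau\}$.

Let $p\in Q_+$. Substitute $u=\tau v$, divide the first component by $M\tau^{2m}$, and divide the others by $\tau$. The resulting map is within $O(\tau)$, in $C^3(\{|v|\le3\})$, of
$$g_*(v)=(|v|^{2m}-1,v_1,\dots,v_{r-1}).$$
The rescaled metric is within $O(\tau)$ of the Euclidean one in the same norm. These bounds are uniform in $d$, $p$ and the outcome in $G$. The zero set of $g_*$ is a regular unit sphere of dimension $m-r$. In particular, for small $\tau$ all zeros of $\tilde p+R$ are regular.

If $r=m$, this sphere consists of two points, so $X_{\rm near}=2$ on $Q_+$ once $\tau$ is a small enough constant. Then $X_{\rm far}$ is integer-valued on $Q_+\cup Q_-$. Its oscillation there is less than $1$, so it is constant. This proves part 1.

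If $r<m$, the zero set of $g_*-t\mathbf e$ has volume proportional to $(1+t)^{(m-r)/(2m)}$. Let $c_*>0$ be the derivative of this volume at $t=0$. The first variation (3) depends continuously on the map and the metric. Scaling back gives, uniformly as $\tau\to0$,
$$-\partial_{\mathbf e}X_{\rm near}(p)=M^{-1}\tau^{-m-r}(c_*+o(1)).$$
Fix $\tau$ so small that this exceeds $K_0+1$. This proves part 2. ∎

The coordinates of $a$ are independent, with variances in $[c,1]$. So part 2 implies
$$\mathbb P\big(|DX(Y)[\tilde{\mathbf e}]|\ge1\big)\ge c\qquad(r<m).\tag{8}$$

Put $\psi(t)=\min(t^2,1)$ if $r<m$, and $\psi(t)=\sin^2t$ if $r=m$.

**Lemma 6.** There is a constant $L_1$ such that, with $B=B(x,L_1)$,
$$\mathbb E\big|\mathbb E[e^{itX}\mid\mathcal F_{B^c}]\big|\le1-c\,\psi(t)\qquad(t\in\mathbb R).$$

*Proof.* At real points $z,z'$, each component of $Y^B$ has covariance $\operatorname{Re}\int_B(z\cdot w)^d(z'\cdot\bar w)^d\,d\omega$. In the coordinates defined by $O_x$, the set $B$ is invariant under diagonal unitary matrices. So distinct monomials are orthogonal on $B$, and the coefficients of $Y^B_x$ are independent.

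Decompose $a=a^B+a^{B^c}$ and $R=R^B+R^{B^c}$. Then $a^B$ is independent of $\mathcal G=\mathcal F_{B^c}\vee\sigma(R^B)$, while $R$ and $a^{B^c}$ are $\mathcal G$-measurable. By (5), the coordinates of $a^B$ have variances in $[c,1]$ if $L_1$ is large.

For a suitable $C$, the event $G'=G\cap\{|a^{B^c}|\le C\}$ has probability at least $\frac14$. On $G'$, the conditional law of $a$ given $\mathcal G$ dominates $c_2(\nu_++\nu_-)$. Here $c_2>0$ is a constant and $\nu_\pm$ is the uniform probability measure on $Q_\pm$.

If $r=m$, Lemma 5 gives, on $G'$,
$$|\mathbb E[e^{itX}\mid\mathcal G]|\le1-2c_2+c_2|1+e^{2it}|\le1-c_2\sin^2t.$$

If $r<m$, sample $p$ from $\nu_+$ and fix all its coordinates except the one along $\mathbf e$. By Lemma 5, $X(\tilde p+R)$ then has a density bounded by $C$, supported in an interval of length at most $C$. For any $\theta$ and $t\neq0$, the probability that $tX-\theta$ is within $\varepsilon$ of $2\pi\mathbb Z$ is at most $C\varepsilon(1+1/|t|)$. This is at most $\frac12$ for $\varepsilon=c\min(|t|,1)$. So the mean of $\cos(tX-\theta)$ under $\nu_+$ is at most $1-c\psi(t)$, for every $\theta$.

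In both cases $|\mathbb E[e^{itX}\mid\mathcal G]|\le1-c\psi(t)$ on $G'$. Take expectations and apply Jensen's inequality. ∎

## 5. The characteristic function

Call a quantity *negligible* if it is $O(n^{-J})$ for every $J$. Put $\eta=1/(25\gamma)$ and $\phi(t)=\mathbb Ee^{itS}$. The Fourier transform of $q_s$ is $\hat q_s(t)=e^{-t^2/2}\sum_{j\le s}P_j(it)$.

By Theorem 3 and (1), $\lambda_k=O_k(n^{1-k/2})$. So the coefficients of $P_j$ are $O_j(n^{-j/2})$, and each moment of $S$ is bounded in $d$. In particular, $\mathbb P(|S|>\sqrt n)$ is negligible.

**Lemma 7.** $\displaystyle\int_{|t|\le n^\eta}|\phi-\hat q_s|\,dt\le C_sn^{-(s+1)/2}$.

*Proof.* Let $K$ be the largest even integer not exceeding $n^{1/(12\gamma)}$. For $3\le k\le K$ we have $k\le3(k-2)$, so Theorem 3 gives
$$|\lambda_k|\le(Ck^{3\gamma}n^{-1/2})^{k-2}\le(Cn^{-1/4})^{k-2}.\tag{9}$$
Let $\Xi(z)=\sum_{k=2}^K\lambda_kz^k/k!$, and write $e^{\Xi(z)}=\sum b_kz^k$. Then $b_k=\mathbb ES^k/k!$ for $k\le K$.

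By (9), $|\Xi(z)-z^2/2|\le1$ for $|z|\le\sqrt K$. Cauchy's estimate gives $|b_k|\le e^{K/2+1}K^{-k/2}$. As $K$ is even, Taylor's formula gives $|\phi(t)-\sum_{k<K}b_k(it)^k|\le b_Kt^K$. For large $d$ we have $n^\eta\le\sqrt K/10$. So for $|t|\le n^\eta$,
$$|\phi(t)-e^{\Xi(it)}|\le2\sum_{k\ge K}|b_k||t|^k\le Ce^{-K},$$
which is negligible.

The terms of $\Xi(it)$ with $k>s+2$ sum to $O_s(n^{-(s+1)/2}(1+|t|)^{C_s})$. To see this, use $\lambda_k=O_k(n^{1-k/2})$ for $k\le2s+4$, and (9) for larger $k$. Taylor expansion of the exponential of the bounded quantity $\Xi(it)+t^2/2$ now gives
$$|e^{\Xi(it)}-\hat q_s(t)|\le C_sn^{-(s+1)/2}(1+|t|)^{C_s}e^{-t^2/2}.$$
Integrating in $t$ finishes the proof. ∎

For the next two lemmas, put $L=\log n$. Choose a maximal family $y_1,\dots,y_N\in\mathbb{RP}^m$ with mutual distances greater than $6L$. Then $N\ge cn/L^m$, and the balls $B_j^*=B(y_j,3L)$ are disjoint.

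**Lemma 8.** Fix $J$. The function $\phi$ is uniformly negligible on $n^\eta\le|t|\le n^J$ if $r<m$, and on $n^\eta\le|t|\le\pi\sigma/2$ if $r=m$.

*Proof.* Put $t'=t/\sigma$, so that $\psi(t')\ge cn^{2\eta-1}$. Let $X^L=\sum_iX_i^L$. By Lemma 3, $\varepsilon=|t'|\,\mathbb E|X-X^L|$ is negligible.

Let $B_j=B(y_j,L_1)$. Write $X^L=U_0+\sum_{j=1}^NU_j$, where $U_j$ is the sum of the $X_i^L$ with $\rho(x_i,y_j)\le2L$. For $j\geq 1$, $U_j$ is $\mathcal F_{B_j^*}$-measurable and $X^L-U_j$ is $\mathcal F_{B_j^c}$-measurable. The variable $U_0$ depends only on the noise outside $\bigcup B_j$. Conditioning on that noise gives
$$|\mathbb Ee^{it'X^L}|\le\mathbb E\prod_j|\zeta_j|=\prod_j\mathbb E|\zeta_j|,\qquad \zeta_j=\mathbb E[e^{it'U_j}\mid\mathcal F_{B_j^*\setminus B_j}].$$
Moreover $|\zeta_j|=|\mathbb E[e^{it'X^L}\mid\mathcal F_{B_j^c}]|$. Lemma 6 therefore gives
$$|\phi(t)|\le\varepsilon+(1-cn^{2\eta-1}+\varepsilon)^N,$$
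which is negligible. ∎

Total variation also requires control of the law at very small scales.

**Lemma 9.** Let $r<m$. For every $J$ there is $J'\geq 0$ such that $d_{TV}(X+y,X)\le C_Jn^{-J}+n^{J'}|y|$ for all $y\in\mathbb R$.

*Proof.* We first show that $\mathbb P(|\nabla X(Y)|<\frac12)$ is negligible, where the gradient is taken in $\mathcal H$.

Let $h_j$ be the unit vector $\tilde{\mathbf e}$ associated with $x=y_j$. Obtain $Y^{(j)}$ by resampling the noise outside $B_j^*$, independently for each $j$. The $Y^{(j)}$ are independent KSS systems. By (8), except with negligible probability, some $j$ satisfies $|DX(Y^{(j)})[h_j]|\ge1$.

Let $T=e^{c_1L^2}$ with $c_1$ small. By (5) and (6), the following also hold except with negligible probability:

- all $\Lambda_i(Y)$ and $\Lambda_i(Y^{(j)})$ are at most $T$;
- $\|(Y-Y^{(j)})_{x_i}\|\le e^{-L^2/16}$ whenever $\rho(x_i,y_j)\le2L$.

For $\rho(x_i,y_j)\le2L$, use the second derivative bound of Lemma 1. For the other $i$, use the first derivative bound and (7). This gives
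$$|DX(Y)[h_j]-DX(Y^{(j)})[h_j]|\le CnT^Ce^{-cL^2}<\tfrac12,$$
and the claim follows.

Now let $T$ be a large fixed power of $n$, and put
$$\mathcal A=\{f\in\mathcal H:\ |f|\le T,\ \max_i\Lambda_i(f)\le T,\ |\nabla X(f)|\ge\tfrac12\}.$$
Since $\dim\mathcal H\le Cn^2$, the claim and (6) let us choose the power so that $\mathbb P(Y\notin\mathcal A)\le C_Jn^{-J}$.

By Lemma 1 there is $\theta=T^{-C}$ such that $X$ is smooth on the $2\theta$-neighbourhood of $\mathcal A$, with $\|D^2X\|\le T^C$ and $|\nabla X|\ge\frac14$ there. Put
$$\zeta(f)=(1-\operatorname{dist}(f,\mathcal A)/\theta)_+,\qquad V=\zeta\,\nabla X/|\nabla X|^2.$$
The field $V$ is Lipschitz and compactly supported. Almost everywhere, $|\langle f,V\rangle-\operatorname{div}V|\le T^C$. For $g\in C_b^1(\mathbb R)$, Gaussian integration by parts gives
$$|\mathbb E[\zeta(Y)g'(X)]|=\big|\mathbb E[g(X)(\langle Y,V(Y)\rangle-\operatorname{div}V(Y))]\big|\le T^C\|g\|_\infty .$$
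Apply this to translates of $g$ and integrate. As $\zeta=1$ on $\mathcal A$, we obtain
$$|\mathbb Eg(X+y)-\mathbb Eg(X)|\le\big(T^C|y|+2\mathbb P(Y\notin\mathcal A)\big)\|g\|_\infty.$$
Such test functions determine the total variation distance. ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Take $J=s+2$ in Lemma 9, and put $\varepsilon=n^{-J-J'-1}$. Let $S'=S+\varepsilon\mathcal N$, with $\mathcal N$ independent of $S$. Then $d_{TV}(S,S')\le C_sn^{-J}$.

The density $p$ of $S'$ has Fourier transform $\phi(t)e^{-\varepsilon^2t^2/2}$. We compare it with $\hat q_{s+1}$ on three ranges. On $|t|\le n^\eta$, use Lemma 7 at order $s+1$. On $n^\eta\le|t|\le\varepsilon^{-2}$, use Lemma 8. On the remaining range, use the Gaussian factor. Fourier inversion gives
$$\|p-q_{s+1}\|_\infty\le C_sn^{-(s+2)/2}.$$
Integrate over $[-\sqrt n,\sqrt n]$. Outside this interval, both $p$ and $|q_{s+1}|$ have negligible mass. Hence $\|p-q_{s+1}\|_{L^1}\le C_sn^{-(s+1)/2}$. The same bound holds for $\|q_{s+1}-q_s\|_{L^1}$. ∎

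**Proof of Theorem 2.** Almost surely there are $d^m$ distinct complex projective roots, and the nonreal ones come in conjugate pairs. So $X\equiv d^m\pmod2$. For $k$ of this parity,
$$\mathbb P(X=k)=\frac1{\pi\sigma}\int_{|t|\le\pi\sigma/2}e^{-itz_k}\phi(t)\,dt,\qquad \frac2\sigma q_s(z_k)=\frac1{\pi\sigma}\int_{\mathbb R}e^{-itz_k}\hat q_s(t)\,dt.$$
Lemmas 7 and 8 give the uniform bound.

Apply that bound at order $s+1$ to the $O(n)$ values of $k$ with $|z_k|\le\sqrt n$. The other values contribute negligibly. Since $\sum_k\frac2\sigma|q_{s+1}-q_s|(z_k)\le C_sn^{-(s+1)/2}$, the summed bound follows. Taking $s=0$ and comparing a Riemann sum with its integral gives the bound on $d_K$. ∎

## 7. Optimality: proof of Theorem 4

If $r=m$, Theorem 2 shows that $S$ has an atom of mass at least $c/\sigma$. So $d_K(S,\mathcal N)\ge c/(2\sigma)$.

Now fix $r$ and let $m$ be large. By (1) and (2), it suffices to show that $\limsup_{d\to\infty}\kappa_3(X)/n<0$. **In the rest of this section, $C$ depends only on $r$.**

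**Step 1: the Kac–Rice formula.** Using a unit representative of $x$ and a $\rho$-orthonormal frame, let $\mathcal J(x)=(Y(x),DY(x))$. This is a standard Gaussian vector. Differentiating $\langle x,y\rangle^d$ shows that $\Gamma(x,y)=\mathbb E\,\mathcal J(x)\mathcal J(y)^T$ has operator norm
$$\|\Gamma(x,y)\|\le\min\{1,\ C(1+\rho^2)e^{-\rho^2/2}\},\qquad\rho=\rho(x,y).\tag{10}$$

For distinct points $y_1,y_2,y_3$, put $\Gamma_{ab}=\Gamma(y_a,y_b)$. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the norms of $\Gamma_{23},\Gamma_{31},\Gamma_{12}$. For $t\in[-1,1]^3$, let $\Sigma(t)$ be the symmetric block matrix with identity diagonal blocks and off-diagonal blocks $t_1\Gamma_{23}$, $t_2\Gamma_{31}$, $t_3\Gamma_{12}$. When $\Sigma(t)>0$, let $p_t$ be the corresponding centred Gaussian density, and set
$$\Theta(t)=\iota^{-3}\int p_t(0,A_1,0,A_2,0,A_3)\prod_{a=1}^3\sqrt{\det A_aA_a^T}\;dA_1\,dA_2\,dA_3 .$$
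Here $\iota=(2\pi)^{-r/2}\mathbb E\sqrt{\det AA^T}\ge1/C$, with $A$ a standard Gaussian $r\times m$ matrix. Thus $\Theta(0)=1$.

Since $r<m$, the diagonals have measure zero in $Z(Y)^2$ and $Z(Y)^3$. The Kac–Rice formula [AW, Ch. 6], applied off the diagonals, gives
$$\kappa_3(X)=\iota^3\int\Psi(1,1,1)\,d\mu^{\otimes3},$$
where
$$\Psi(t)=\Theta(t)-\Theta(t_1,0,0)-\Theta(0,t_2,0)-\Theta(0,0,t_3)+2.$$
The nondegeneracy it requires is checked next.

**Step 2: nondegeneracy.** Let $\delta$ be the minimum of $1$ and the three mutual distances. Work in the chart at $y_1$. For $a=2,3$ there is $\ell_a(u)=1+b_a\cdot u$, with $|b_a|\le1/\delta$, whose homogenisation vanishes at $y_a$.

The maps $\ell\,\ell_2^2\ell_3^2$, with $\ell$ affine, give systems with zero 1-jet at $y_2$ and $y_3$. They realise any unit 1-jet at $y_1$, with norm at most $(m/\delta)^C$ in $\mathcal H$. The same holds after permuting the points. So evaluation of the three jets has a right inverse of norm at most $(m/\delta)^C$. Therefore
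$$\Sigma(1,1,1)\ge\nu I,\qquad \nu=(\delta/m)^C.$$
Passing to principal submatrices gives $1-\varepsilon_a\ge\nu$. So $\Sigma(t)\ge\nu I$ on the coordinate axes as well.

At any $t$ with $\Sigma(t)\ge\nu I/2$, and for $|\alpha|\le4$, differentiating the density gives
$$|\partial_t^\alpha p_t(\xi)|\le(m/\delta)^C\varepsilon^\alpha(1+|\xi|^2)^4p_t(\xi).$$
The density of the three values at zero is at most $C\nu^{-3r/2}$. Given that these values vanish, the derivatives are centred Gaussian with covariance at most $3I$. Hence
$$|\partial^\alpha\Theta(t)|\le(m/\delta)^C\varepsilon^\alpha\qquad(|\alpha|\le4).\tag{11}$$

**Step 3: the error term.** We claim that
$$|\Psi(1,1,1)-\partial_1\partial_2\partial_3\Theta(0)|\le(m/\delta)^C\sum_{a<b}\varepsilon_a^2\varepsilon_b^2.\tag{12}$$
Assume $\varepsilon_1\ge\varepsilon_2\ge\varepsilon_3$. If $\varepsilon_2>\nu/4$, bound each term on the left by (11) and enlarge $C$.

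Otherwise $\Sigma(t)\ge\nu I/2$ on the whole cube. Changing the sign of one jet shows that $\Psi$ is unchanged when two of the $t_a$ change sign. Thus $\Psi=\Psi_e+\Psi_o$, where $\Psi_e$ is even in each variable and $\Psi_o$ is odd in each variable.

For the odd part, $\Psi_o(1,1,1)=\int_{[0,1]^3}\partial_1\partial_2\partial_3\Psi_o$. By (11), this differs from $\partial_1\partial_2\partial_3\Theta(0)$ by at most $(m/\delta)^C\varepsilon_1^2\varepsilon_2\varepsilon_3$.

The even part vanishes on the axes. So $\Psi_e(1,1,1)$ is the sum of three mixed second differences over $\{0,1\}^2$: in $(t_1,t_2)$ at $t_3=1$, in $(t_2,t_3)$ at $t_1=0$, and in $(t_1,t_3)$ at $t_2=0$. By evenness, each is bounded by the corresponding $\sup|\partial_a^2\partial_b^2\Psi_e|$. This proves (12).

We now integrate (12). In normal coordinates, $\mu$ is dominated by Lebesgue measure. So (10) gives
$$\int\|\Gamma(x,y)\|^2d\mu(y)\le m^C\pi^{m/2}.$$
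Moreover $\delta^{-C}\le1+\sum_{a<b}\rho(y_a,y_b)^{-C}\mathbf 1_{\rho(y_a,y_b)\le1}$. For $m\ge C+1$, the integral $\int_{|u|\le1}|u|^{-C}du$ is bounded by an absolute constant. Any two sides of a triangle share a vertex, which we integrate last. It follows that the right side of (12) has integral at most $m^C\pi^m\mu(\mathbb{RP}^m)$.

**Step 4: the main term.** Use the Gaussian identity $\partial_{t_3}p_t=\sum_{k,l}(\Gamma_{12})_{kl}\,\partial_{\xi_{1k}}\partial_{\xi_{2l}}p_t$ and its two analogues. They give
$$\partial_1\partial_2\partial_3\Theta(0)=\operatorname{tr}(H\Gamma_{12}H\Gamma_{23}H\Gamma_{31}).$$
Here $H$ is the mean of $\xi\xi^T-I$, where $\xi=(0,A)$ and the Gaussian law of $A$ is reweighted by $\sqrt{\det AA^T}$. By sign symmetries, $H$ is diagonal. It equals $-1$ on the values. It equals $1/m$ on the derivatives, because the weight is homogeneous of degree $r$ and so raises $\mathbb E|A|^2$ from $rm$ to $rm+r$.

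As $d\to\infty$, in normal coordinates at $y_1$, the covariance of each component converges with its derivatives to $e^{-|u-v|^2/2}$. The Fourier transform of this kernel is $(2\pi)^{m/2}e^{-|\xi|^2/2}$. By (10), dominated convergence and Fourier inversion, the integral of the trace over $y_2,y_3$ tends to
$$r(2\pi)^{m/2}\int_{\mathbb R^m}\Big(\frac{|\xi|^2}m-1\Big)^3e^{-3|\xi|^2/2}d\xi
=r\Big(\frac{2\pi}{\sqrt3}\Big)^m\,\mathbb E\Big(\frac{\chi_m^2}{3m}-1\Big)^3,$$
where $\chi_m^2$ is chi-squared with $m$ degrees of freedom. The last expectation tends to $-8/27$ as $m\to\infty$. Combining this with Step 3, for large $m$,
$$\limsup_{d\to\infty}\frac{\kappa_3(X)}{\iota^3\mu(\mathbb{RP}^m)}\le-\frac r4\Big(\frac{2\pi}{\sqrt3}\Big)^m+m^C\pi^m.$$
Since $2/\sqrt3>1$, the right side is negative for $m\ge m_0(r)$. ∎
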